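\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SRB}{\mu_{\rm SRB}}

\title{A short proof of Lyapunov spectrum rigidity\\ for random Anosov diffeomorphisms}
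\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Shi proved that random perturbations of a generic Anosov automorphism of $\TT^d$ are simultaneously smoothly conjugate to affine maps whenever the stationary SRB measure has the Lyapunov spectrum of the automorphism. We give a short proof of this theorem, of its extension to commuting families, and of their one-exponent theorem for non-commuting families on $\TT^2$. The main device is to treat finite differences of the conjugacy as orbits of a linear cocycle. Intermediate foliations, Liv\v{s}ic theory and the entropy formula are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Take smooth maps $f_1,\dots,f_N$ of a closed manifold and compose them at random, choosing uniformly and independently at each step. An ergodic stationary measure of this walk has Lyapunov exponents, and one may ask whether these numbers recognize an algebraic action. Dolgopyat and Krikorian \cite{DK} found such rigidity near rotations of spheres, and DeWitt \cite{DeW} near isometries of isotropic manifolds. Brown and Shi \cite{BS} established it for expanding circle maps and for Anosov diffeomorphisms of tori. This note gives a simpler proof of their Anosov theorems.

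\subsection{Random Anosov diffeomorphisms on $\TT^d$}

A perturbation of a hyperbolic automorphism is topologically conjugate to it, but the conjugacy is seldom $C^1$. For a generic automorphism (Definition \ref{def:generic}) it is $C^1$ if the periodic data agree \cite{dlL,Go,GKS11}, or if the perturbation preserves volume and the volume exponents agree \cite{SY,GKS20}. In the random setting, one conjugacy must serve all the maps.

We write $C^{1+}$ for $C^{1+\alpha}$ with some $\alpha>0$. We write $C^{r-}$ for $C^r$ if $r$ is not an integer, and for $\bigcap_{s<r}C^s$ otherwise.

\begin{Theorem}[\cite{BS}, Theorem 1.3]\label{thm:A}
Let $f_1,\dots,f_N\in\Diff^2(\TT^d)$ be close to a generic automorphism $A$. Suppose that their stationary SRB measure has the Lyapunov exponents of $A$. Then some $h\in\Diff^{1+}(\TT^d)$ satisfies $h\circ f_i\circ h^{-1}=A+v_i$ for all $i$, with $v_i\in\TT^d$.
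\end{Theorem}

\begin{Theorem}[\cite{BS}, Theorem 1.5]\label{thm:B}
Let $A_1,\dots,A_N\in\GL(2,\ZZ)$ have positive entries and no common invariant line, and let $f_i\in\Diff^r(\TT^2)$, $r\ge2$, be close to $A_i$. The positive exponent of the stationary SRB measure is at most that of the random product of the $A_i$. The two are equal exactly when some $h\in\Diff^{r-}(\TT^2)$ satisfies $h\circ f_i\circ h^{-1}=A_i+v_i$ for all $i$.
\end{Theorem}

We prove both for general driving measures, as stated in Section \ref{sec:results}. The circle theorem, whose original proof is already elementary, is included for completeness.

\subsection{The proof and its sources}

The proof in \cite{BS} carries the arguments of \cite{SY,GKS11,GKS20} over to skew products. It uses partial entropy, persistence of normally hyperbolic foliations, the Liv\v{s}ic theorem, continuous amenable reduction, continuity of measurable conjugacies between conformal cocycles, and smoothness of strong unstable holonomies. We replace these by three steps.
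\begin{enumerate}
\item A covering argument and Jensen's inequality show that the conjugacy sends the SRB measure to Haar measure (Section \ref{sec:haar}). Theorem \ref{thm:B} follows from this in a few lines.
\item The difference of two orbits is an orbit of the derivative averaged over the segment joining them. Block diagonalizing this \emph{secant cocycle} gives an exact linear equation for each component of the difference (Section \ref{sec:secant}).
\item Along one block, the conjugacy is monotone or quasiconformal, hence differentiable almost everywhere. Rescaling makes it differentiable everywhere, and an addition formula passes to the next block (Section \ref{sec:smooth}).
\end{enumerate}
Besides standard hyperbolic theory and real analysis, the Anosov proofs use only the three classical theorems of Section \ref{sec:classical}. When the spectrum is real, Theorem \ref{thm:A} uses none of them. The case of a single map is proved along the way.

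Several ideas come from earlier work. Lemma \ref{lem:volume} is a fibered form of part of \cite[Theorem G]{SY}, and its use of Jensen's inequality is in the spirit of \cite{LJ,Bax}. Lemma \ref{lem:qc} follows \cite{BGV,AV}, and uses a fixed point as in \cite{GKS20}. Induction from slow to fast directions by means of dense leaves goes back to \cite{Go,GKS11}. The map $P$ of Section \ref{sec:smooth} is a form of non-stationary linearization \cite{Sad}. Rescaling at points of differentiability is classical \cite{ShS,Tu}, and quasiconformal maps enter exponent rigidity in \cite{Bu}. Proposition \ref{prop:Td} condenses the holonomy argument of \cite[Section 7]{BS}. Our contribution is the secant cocycle treatment with its addition formula, the direct proof of Lemma \ref{lem:volume}, and the resulting short route. For recent work on a single map under periodic data hypotheses, not used here, see \cite{KS,Wa}.

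\section{Preliminary definitions and constructions}

\subsection{Skew products and the conjugacy}\label{sec:setting}

Let $\nu$ be a probability on $\Diff^2(\TT^d)$ and let $\cK$ be its support in the $C^2$ topology. We assume that $\cK$ is $C^2$-bounded and lies in a small $C^1$ neighborhood of one of the following:
\begin{itemize}
\item a finite \emph{cone hyperbolic} family of automorphisms, that is, one with common stable and unstable cone fields;
\item a single Anosov diffeomorphism of $\TT^2$.
\end{itemize}
Write $A_f$ for the linear part of $f$. Put $\Omega=\cK^\ZZ$, $X=\Omega\times\TT^d$ and $m=\nu^\ZZ\times\Leb$, so that $m$ has full support. With $\sigma$ the shift, define
\[
F(\omega,p)=(\sigma\omega,\omega_0(p)),\qquad T(\omega,y)=(\sigma\omega,A_{\omega_0}y),
\]
and write $T^n(\omega,y)=(\sigma^n\omega,A^n_\omega y)$ for $n\in\ZZ$. The \emph{past} of $\omega$ is $(\omega_n)_{n<0}$ and its \emph{future} is $(\omega_n)_{n\ge0}$. The constant word with letter $f$ is denoted by $\bar f$.

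Both $F$ and $T$ are uniformly hyperbolic along the fibers. Unstable leaves depend only on the past, and stable leaves only on the future. For $T$ they are translates of subspaces $L^u_\omega$ and $L^s_\omega$.

Structural stability \cite{KH,Liu}, combined with Franks' conjugacy \cite{Fr} in the second case above, gives a homeomorphism
\[
H(\omega,p)=(\omega,H_\omega(p)),\qquad H\circ F=T\circ H.
\]
Put $G=H^{-1}$. The maps $H_\omega$ and $G_\omega$ match the leaves, and they are equicontinuous, also in the leaf metrics. We lift all maps to $\RR^d$ so that the conjugacy equation persists and $H_\omega-\Id$ is periodic and uniformly bounded. A vector with bounded backward orbit is unstable, and symmetrically for forward orbits. Hence
\begin{equation}\label{eq:pastfuture}
H_{\omega'}-H_\omega\ \text{ takes values in }\
\begin{cases}L^u_\omega&\text{if $\omega,\omega'$ have the same past,}\\ L^s_\omega&\text{if $\omega,\omega'$ have the same future.}\end{cases}
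\end{equation}

\subsection{SRB measures}

An invariant probability on $X$ with marginal $\nu^\ZZ$ is \emph{SRB} if its conditional measures on unstable leaves are absolutely continuous with respect to the leaf volume $\vol$. Let $J^u$ denote the unstable Jacobian. The conditional densities are then proportional to the function $\rho$ given on each leaf by
\begin{equation}\label{eq:rho}
\frac{\rho(q)}{\rho(p)}=\prod_{n\ge1}\frac{J^uF(F^{-n}(\omega,p))}{J^uF(F^{-n}(\omega,q))};
\end{equation}
see \cite[Corollary 6.1.4]{LY} and \cite[Chapter VI]{LQ}. This product is defined on every leaf, is continuous in all its arguments, and depends only on the past of $\omega$. It is uniformly bounded when $p,q$ are at bounded leaf distance (\emph{bounded distortion}).

There is a unique stationary measure $\SRB$ whose natural extension $\mu$ to $X$ is SRB, and $\mu$ is ergodic; see \cite[Theorem VII.1.1]{LQ} and \cite[Theorem 2.9]{BLOR}. The sum of its positive exponents is $\Lambda(F,\mu)=\int\log J^uF\,d\mu$. We use the notation $\Lambda$ for other systems and measures as well.

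\subsection{Three classical theorems}\label{sec:classical}

\begin{Theorem}[Ledrappier \cite{Led}; see also {\cite[Theorem B]{AV}}]\label{thm:led}
Let $T$ be an automorphism of a Lebesgue probability space. Let $\cB$ be a $\sigma$-algebra such that $T^{-1}\cB\subset\cB$ and the $T^n\cB$ generate. Let $B$ be a $\cB$-measurable matrix cocycle, with $B^{\pm1}$ bounded, whose Lyapunov exponents all coincide almost everywhere. Then every measurable family of probabilities $\eta_x$ on projective space with $B(x)_*\eta_x=\eta_{Tx}$ a.e.\ is $\cB$-measurable mod $0$.
\end{Theorem}

\begin{Theorem}[{\cite[\S\S32--34]{Va}}]\label{thm:qc}
Let $\phi$ be a homeomorphism of $\RR^2$. Suppose that, for some $C$ and all $w$,
\[
\limsup_{t\to0}\frac{\max_{|v|=t}|\phi(w+v)-\phi(w)|}{\min_{|v|=t}|\phi(w+v)-\phi(w)|}\le C.
\]
Then $\phi$ has an invertible derivative at almost every point.
\end{Theorem}

\begin{Theorem}[Journ\'e \cite{J}]\label{thm:journe}
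Let $r>1$. A function that is uniformly $C^r$ along two transverse continuous foliations with uniformly $C^r$ leaves is $C^{r-}$.
\end{Theorem}

\section{Statement of results}\label{sec:results}

\subsection{Expanding maps of the circle}

Let $\nu$ be a probability on the $C^r$ expanding maps of $S^1$, $r\ge2$, with $\int\log\|f\|_{C^2}\,d\nu<\infty$. It has a unique stationary measure $\SRB$ equivalent to Lebesgue measure, and this measure is ergodic \cite{KK}.

\begin{Theorem}[\cite{BS}, Theorem 3.1]\label{thm:circle}
We have $\lambda(\SRB)\le\int\log|\deg f|\,d\nu$. Equality holds exactly when one $C^r$ diffeomorphism conjugates all maps in the support of $\nu$ to affine maps.
\end{Theorem}

\subsection{Commuting automorphisms}

\begin{Definition}\label{def:generic}
A hyperbolic $A\in\GL(d,\ZZ)$ is \emph{generic} if $A$ and $A^4$ have irreducible characteristic polynomials over $\mathbb Q$, and distinct eigenvalues of equal modulus are complex conjugate.
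\end{Definition}

Grouping eigenvalues by modulus splits $\RR^d$ into \emph{blocks} of dimension one or two. Each block is dense in $\TT^d$, by irreducibility. On a two-dimensional block, $A^2$ has no real eigenvector, because $A^4$ has simple eigenvalues. Matrices commuting with $A$ preserve the blocks. We say that they have \emph{the same dominated splitting} as $A$ if they have the same stable blocks and order all blocks strictly by modulus as $A$ does.

\begin{Theorem}[\cite{BS}, Theorem 3.7]\label{thm:commuting}
Let $A_1,\dots,A_N$ be commuting generic automorphisms with the same dominated splitting. Let $\cK$ be $C^2$-bounded and contained in a sufficiently small $C^1$ neighborhood of this family.
\begin{enumerate}
\item If $\SRB$ and the random product of the $A_f$ have the same positive exponents, with multiplicity, then all words in $\Omega$ have the same stable foliation, and it is $C^{1+}$.
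\item If all their exponents agree, then there is $h\in\Diff^{1+}(\TT^d)$ with $h\circ f\circ h^{-1}=A_f+v_f$ for every $f\in\cK$.
\end{enumerate}
\end{Theorem}

\subsection{The two-torus}

\begin{Theorem}\label{thm:T2}
Let $\nu$ be as in Section \ref{sec:setting}, with $d=2$, and carried by $\Diff^r(\TT^2)$, $r\ge2$. Let $\lambda^\pm_0$ be the exponents of the random product of the $A_f$. Then $\lambda^+(\SRB)\le\lambda_0^+$. Moreover:
\begin{enumerate}
\item Suppose that the $A_f$, $f\in\cK$, do not all commute. Then equality holds exactly when there is $h\in\Diff^{r-}(\TT^2)$ with $h\circ f\circ h^{-1}=A_f+v_f$ for every $f\in\cK$.
\item Suppose that $\cK$ is close to a single Anosov diffeomorphism. If equality holds, then all words have the same stable foliation, and it is $C^{r-}$. If also $\lambda^-(\SRB)=\lambda_0^-$, then $h$ exists as in item 1.
\end{enumerate}
\end{Theorem}

\begin{Remark}
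Theorems \ref{thm:A} and \ref{thm:B} are special cases of Theorem \ref{thm:commuting} and Theorem \ref{thm:T2}(1). The latter is \cite[Theorem 3.10]{BS}. Theorem \ref{thm:T2}(2) contains the linearization statement of the variant \cite[Theorem 3.4]{BS}. That variant also calls the stable foliation $C^r$; for integer $r$ we claim only $C^{r-}$. It further lists the inequality $|\lambda^-(\SRB)|\le|\lambda_0^-|$, which fails in general (Remark \ref{rem:negative}).
\end{Remark}

Below, $C$ denotes a constant that may change from line to line, and $a\asymp b$ means $C^{-1}\le a/b\le C$.

\section{Linearization of random expanding maps}

This section abridges the argument of \cite{BS}, which follows \cite{LJ,Bax}.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Write $\SRB=q\,dx$ and put
\[
Q(f,x)=\frac{q(f(x))\,|f'(x)|}{q(x)\,|\deg f|}.
\]
A change of variables gives $\iint Q\,d\SRB\,d\nu=1$. Since $\log Q\le Q$, the coboundary $\log q(f(x))-\log q(x)$ has integrable positive part. Its Birkhoff averages tend to $0$ in measure, so its integral is $0$. By Jensen's inequality,
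\[
\lambda(\SRB)-\int\log|\deg f|\,d\nu=\iint\log Q\,d\SRB\,d\nu\le0,
\]
with equality only if $Q=1$ a.e. In that case $h(x)=\int_0^xq$ conjugates almost every $f$, and by continuity every $f$ in the support, to an affine map. Thus $q$ is the invariant density of a $C^r$ expanding map, so it is positive and $C^{r-1}$ \cite{Krz}. Hence $h$ is a $C^r$ diffeomorphism. The converse is immediate.
\end{proof}

\section{SRB measures and Haar measure}\label{sec:haar}

\begin{Lemma}\label{lem:volume}
Let $(F_1,F_2,\Psi)$ be $(F,T,H)$ or $(T^{-1},F^{-1},G)$. Let $\mu_1$ be an SRB measure of $F_1$, and put $\mu_2=\Psi_*\mu_1$. Then $\Lambda(F_1,\mu_1)\le\Lambda(F_2,\mu_2)$. If equality holds, then $\mu_2$ is an SRB measure of $F_2$.
\end{Lemma}

\begin{proof}
Put $J_n=J^uF_1^n/(J^uF_2^n\circ\Psi)$. We claim that every compact subset $S$ of an unstable leaf of $F_1$ satisfies
\begin{equation}\label{eq:cover}
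\int_SJ_n\,d\vol\le C\vol\big(N_n(\Psi S)\big),
\end{equation}
where $N_n$ denotes the leafwise neighborhood of a radius that tends to $0$ uniformly as $n\to\infty$.

Take a maximal $1$-separated set $\{z_i\}$ in $F_2^n\Psi S$, for the leaf metric. Let $U_i$ and $U_i'$ be the preimages under $F_2^n$ of the leaf balls $B(z_i,1)$ and $B(z_i,\frac12)$. The $U_i$ cover $\Psi S$, while the $U_i'$ are disjoint and lie in $N_n(\Psi S)$. By bounded distortion, $1/J^uF_2^n\le C\vol(U_i')$ on $U_i$. Changing variables by $F_1^n$ gives
\[
\int_{\Psi^{-1}U_i}J_n\,d\vol\le C\vol(U_i')\,\vol\big(\Psi^{-1}B(z_i,1)\big)\le C\vol(U_i').
\]
Summing over $i$ proves \eqref{eq:cover}.

Cover each fiber by a bounded number of foliation boxes with plaques of uniform size. By \eqref{eq:rho}, the conditional probabilities $\mu_\xi$ of $\mu_1$ on the plaques $\xi$ have uniformly bounded densities. So \eqref{eq:cover} gives $\int J_n\,d\mu_1\le C$, and Jensen's inequality gives
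\[
n\big(\Lambda(F_1,\mu_1)-\Lambda(F_2,\mu_2)\big)=\int\log J_n\,d\mu_1\le\log C.
\]
This proves the inequality.

If equality holds, then $\int|\log J_n|\,d\mu_1=2\int\log^+J_n\,d\mu_1\le C$. By Fatou's lemma, almost every plaque satisfies
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\int|\log J_n|\,d\mu_\xi<\infty.
\end{equation}
Let $S$ be a compact subset of such a plaque with $\vol(\Psi S)=0$. Then $\int_SJ_n\,d\mu_\xi\to0$ by \eqref{eq:cover}. If $\mu_\xi(S)>0$, Jensen's inequality forces $\int_S\log J_n\,d\mu_\xi\to-\infty$, contrary to \eqref{eq:fatou}. Therefore $\Psi_*\mu_\xi\ll\vol$.
\end{proof}

\begin{Corollary}\label{cor:haar}
In the settings of Theorems \ref{thm:commuting} and \ref{thm:T2}, $\Lambda(F,\mu)\le\Lambda(T,m)$. If equality holds, then $H_*\mu=m$.
\end{Corollary}

\begin{proof}
The derivative of $T$ does not depend on $y$, so $\Lambda(T,H_*\mu)=\Lambda(T,m)$ and the inequality follows. In the case of equality, $H_*\mu$ is SRB for $T$. Its densities \eqref{eq:rho} are constant, so its fiber measures are invariant under translation by $L^u_\omega$.

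It remains to see that $L^u_\omega$ is dense in $\TT^d$. For generic automorphisms this was noted above. For $d=2$, a rational line $L^u_\omega$ would contain a nonzero integer vector whose backward orbit tends to $0$, which is impossible.
\end{proof}

\section{The secant cocycle}\label{sec:secant}

In this section and the next we work in the setting of Theorem \ref{thm:commuting}. Write
\[
\RR^d=L_0\oplus L_1\oplus\dots\oplus L_k,
\]
with projections $\pi_j$. Here $L_0=L^s$, and $L_1,\dots,L_k$ are the unstable blocks, from slowest to fastest. Choose an inner product for which all blocks are orthogonal and each $A_i$ is conformal on each block. This is possible because the centralizer of a non-real $2\times2$ block is a copy of $\mathbb C$.

For $j\ge1$ and $n\in\ZZ$ put $a_j(n)=\|A^n_\omega|_{L_j}\|$, suppressing $\omega$, and let $\lambda_j=\int\log a_j(1)\,d\nu^\ZZ$. Fix $0<c\le1$ such that, always,
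\[
\|A_i|_{L_0}\|\le e^{-c},\qquad a_1(1)\ge e^c,\qquad a_{j+1}(1)\ge e^ca_j(1).
\]

Let $Z=X\times\RR^d$, and identify $X$ with $X\times\{0\}$. For $x=(\omega,y)$ and $z=(x,v)$ write
\[
x+v=(\omega,y+v),\qquad z_n=(x_n,v_n)=(T^nx,A^n_\omega v).
\]
Let $n(\omega,\omega')=\inf\{|n|:\omega_n\ne\omega'_n\}$, and let $\dist(z,z')$ be the minimum of $1$ and
\[
\tau(z,z')=e^{-n(\omega,\omega')}+|y-y'|+|v-v'|.
\]
The maps $z\mapsto z_{\pm1}$ are Lipschitz for $\dist$. We call a function \emph{regular} if it is bounded, continuous in the product topology, and $\beta$-H\"older for $\dist$. The exponent $\beta$ is chosen in Lemma \ref{lem:blocks}.

Define
\[
\Delta(x,v)=G_\omega(y+v)-G_\omega(y),\qquad
M(x,v)=\int_0^1D\omega_0\big(G_\omega(y)+t\Delta(x,v)\big)\,dt.
\]
The conjugacy equation and the definition of $\Delta$ give
\begin{equation}\label{eq:secant}
\Delta(z_1)=M(z)\Delta(z),\qquad \Delta(x,v+w)=\Delta(x,v)+\Delta(x+v,w).
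\end{equation}
On $X$, the matrix $M(x)=D\omega_0(G_\omega(y))$ is the derivative cocycle of $F$.

The next lemma is the usual persistence of a dominated splitting. We recall the proof to show that $\beta$ does not depend on the perturbation.

\begin{Lemma}\label{lem:blocks}
There is $\beta\in(0,1)$, depending only on the $A_i$, such that the following holds when $\cK$ is $\epsilon$-close to $\{A_i\}$ in $C^1$ and $\epsilon$ is small.
\begin{enumerate}
\item The function $g(x)=G_\omega(y)-y$ is regular and $|g|=O(\epsilon)$.
\item There are regular maps $R\colon Z\to\GL(d,\RR)$ and $B_j\colon Z\to\GL(L_j)$ with
\[
R(z_1)^{-1}M(z)R(z)=B_0(z)\oplus\dots\oplus B_k(z),
\]
\[
R=\Id+O(\epsilon),\qquad \pi_jR|_{L_j}=\Id,\qquad B_j=A_{\omega_0}|_{L_j}+O(\epsilon).
\]
\end{enumerate}
The constants in $O(\epsilon)$ depend only on the $A_i$.
\end{Lemma}

\begin{proof}
With $\psi_f=f-A_f$, the conjugacy equation reads
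\[
g(Tx)-A_{\omega_0}g(x)=\psi_{\omega_0}(y+g(x)).
\]
The linear operator on the left is inverted by a geometric series. For small $\beta$, its inverse is bounded in both the uniform and the $\beta$-H\"older norm. Since $\|\psi_f\|_{C^1}\le\epsilon$, the resulting iteration contracts the uniform norm and preserves a H\"older ball. This gives item 1. As $\cK$ is $C^2$-bounded, it follows that $M$ is regular.

We have $\|M(z)-A_{\omega_0}\|\le\epsilon$. The cone criterion \cite[Section 2.2]{CP} gives an $M$-invariant splitting $\bigoplus E_j(z)$, where $E_j(z)$ is a graph of slope $O(\epsilon)$ over $L_j$. Let $R(z)|_{L_j}$ be the inverse of $\pi_j|_{E_j(z)}$. The graph transforms contract at a rate $e^{-c'}$ independent of $\epsilon$, so
\[
\|R(z)-R(z')\|\le C\sum_{n\in\ZZ}e^{-c'|n|}\|M(z_n)-M(z_n')\|.
\]
Hence $R$ is regular, after decreasing $\beta$ in terms of $c'$ and the Lipschitz constants of $z\mapsto z_{\pm1}$. The $B_j$ are defined by the first formula in item 2.
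\end{proof}

Fix $\delta>0$ with $2\delta<c\beta^2$, and write $B_j^n(z)$, $n\in\ZZ$, for the iterates of the cocycle $B_j$. Take $\epsilon$ so small that $|g|\le\frac14$, $\|B_0\|\le e^{\delta-c}$, and
\begin{equation}\label{eq:rates}
e^{-\delta|n|}a_j(n)|w|\le|B^n_j(z)w|\le e^{\delta|n|}a_j(n)|w|\qquad(j\ge1,\ w\in L_j).
\end{equation}
We also require that the square of a two-dimensional $B_j(z)$, $j\ge1$, has no real eigenvector. The components $u_j=\pi_jR^{-1}\Delta$ then satisfy the exact equations
\begin{equation}\label{eq:exact}
u_j(z_n)=B_j^n(z)\,u_j(z).
\end{equation}

\begin{Lemma}\label{lem:vanish}
If $v\in L^u$, then $u_0(x,v)=0$. If $v\in L_j$ and $1\le j<i$, then $u_i(x,v)=0$.
\end{Lemma}

\begin{proof}
We have $|\Delta(z_n)-v_n|\le\frac12$. In the first case $u_0(z_{-n})$ is bounded as $n\to\infty$, although $B_0^{-n}$ expands exponentially. In the second case $|u_i(z_n)|\le Ca_j(n)$, although $B_i^n$ expands by at least $e^{(c-\delta)n}a_j(n)$.
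\end{proof}

Finally we recall holonomies. Fix $j\ge1$ and put $B=B_j$. Write $z\sim_uz'$ if the two words have the same past and $y'-y,\ v'-v\in L^u$, for suitable lifts of $y,y'$. For such a pair let
\[
\Gamma^u_{z,z'}=\lim_{n\to\infty}B^{-n}(z')^{-1}B^{-n}(z).
\]
By \eqref{eq:rates}, consecutive terms differ by at most $Ce^{(2\delta-c\beta)n}\tau(z,z')^\beta$. So the limit exists, is continuous, and satisfies
\begin{equation}\label{eq:hol}
\|\Gamma^u_{z,z'}-\Id\|\le C\tau(z,z')^\beta,\qquad
\Gamma^u_{z',z''}\Gamma^u_{z,z'}=\Gamma^u_{z,z''},\qquad
\Gamma^u_{z,z'}B(z_{-1})=B(z'_{-1})\Gamma^u_{z_{-1},z'_{-1}}.
\end{equation}
The relation $\sim_s$ and the holonomy $\Gamma^s$ are defined symmetrically.

\section{Positive spectrum rigidity and smoothness}\label{sec:smooth}

Throughout this section we assume:
\begin{equation}\tag{E}\label{eq:E}
\text{$G_*m$ is ergodic, and its positive exponents are those of $(T,m)$, with multiplicity.}
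\end{equation}
By \eqref{eq:rates}, the exponents of $B_j|_X$ for $m$ lie within $\delta$ of $\lambda_j$. The numbers $0,\lambda_1,\dots,\lambda_k$ are $c$-separated, so \eqref{eq:E} says that all exponents of $B_j|_X$ equal $\lambda_j$.

\begin{Proposition}\label{prop:smooth}
Each $G_\omega$ is $C^1$ along $L^u$. Its derivative $\partial G(x)\colon L^u\to\RR^d$ is H\"older continuous for $\dist$, and $|\partial G(x)v|\asymp|v|$.
\end{Proposition}

\subsection{Two-dimensional blocks}

\begin{Lemma}\label{lem:qc}
Let $j\ge1$, $\dim L_j=2$ and $B=B_j$. Then $\|B^n(x)\|\,\|B^n(x)^{-1}\|\le C$ for all $x\in X$ and $n\ge0$.
\end{Lemma}

\begin{proof}
Since the projective line of $L_j$ is compact, it carries a measurable family of probabilities with $B(x)_*\eta_x=\eta_{Tx}$ a.e. Fix $f\in\cK$.

\emph{Step 1: on a conull set, $x\sim_sx'$ implies $\eta_{x'}=(\Gamma^s_{x,x'})_*\eta_x$.}
Cut $\TT^d$ into small cubes. The \emph{itinerary} of $x$ records, for each $n\ge0$, the letter $\omega_n$ and the cube containing $A^n_\omega y$. Let $\cB$ be the $\sigma$-algebra generated by itineraries. By hyperbolicity, points with the same itinerary differ in the fiber by a short vector of $L^s$, and two-sided itineraries separate points. Thus $T^{-1}\cB\subset\cB$ and the $T^n\cB$ generate.

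Define $s(x)\sim_sx$ as follows. Replace the past of $\omega$ by that of $\bar f$, and slide $y$ along $L^s$ to the translate of $L^u$ through the center of its cube. Then $s(x)$ depends only on the itinerary of $x$. So the cocycle
\[
\Gamma^s_{Tx,s(Tx)}\,B(x)\,\Gamma^s_{s(x),x}=\Gamma^s_{Ts(x),s(Tx)}\,B(s(x))
\]
is $\cB$-measurable, and it has the same exponents as $B$. By Theorem \ref{thm:led}, $(\Gamma^s_{x,s(x)})_*\eta_x$ is a function of the itinerary on an invariant conull set.

By the Borel--Cantelli lemma, we may also assume on this set that $A^n_\omega y$ stays $n^{-2}$ away from the faces of the cubes for large $n$. If $x\sim_sx'$ both lie in the set, then $x_n$ and $x_n'$ have the same itinerary for large $n$. The assertion therefore holds for $x_n,x_n'$, and equivariance gives it for $x,x'$. Reversing time gives the same statement for $\sim_u$.

\emph{Step 2.}
Lift to $\Omega\times\RR^d$ and write points as $(\xi,\zeta)$, where $\xi$ consists of the past and the $L^s$ coordinate, and $\zeta$ of the future and the $L^u$ coordinate. The lift of $m$ is a product measure. Choose $(\xi_0,\zeta_0)$ in the conull set of Step 1 so that $(\xi,\zeta_0)$ lies in it for almost every $\xi$. Put
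\[
\eta=\eta_{(\xi_0,\zeta_0)},\qquad W(\xi,\zeta)=\Gamma^u_{(\xi,\zeta_0),(\xi,\zeta)}\,\Gamma^s_{(\xi_0,\zeta_0),(\xi,\zeta_0)}.
\]
Then $\eta_x=W(x)_*\eta$ almost everywhere. The right side is continuous and $m$ has full support, so it descends to $X$ and is invariant at every point.

At the fixed point $(\bar f,0)$, the map $B^2$ fixes no line. Hence $\eta$ is not carried by one or two points. Its stabilizer in $\operatorname{PGL}(2,\RR)$ is therefore compact, because a divergent sequence has a subsequence converging to a constant map off one point. Evaluate $W$ on the lifts in $\Omega\times[0,1)^d$, where $W^{\pm1}$ is bounded by \eqref{eq:hol}. The matrices $W(x_n)^{-1}B^n(x)W(x)$ stabilize $\eta$, and the lemma follows.
\end{proof}

\subsection{Differentiability along one block}

Put $V_j=L_j\oplus\dots\oplus L_k$. We prove by induction on $j\ge1$ that
\begin{equation}\tag{I$_j$}
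u_i(x,v)=0\qquad\text{for all } i<j,\ x\in X,\ v\in V_j.
\end{equation}
Lemma \ref{lem:vanish} gives (I$_1$). Fix $j$, assume (I$_j$), and put $B=B_j$. For $v\in V_j$ define
\[
\Gamma(x,v)=\Gamma^u_{(x,v),x},\qquad P(x,v)=\Gamma(x,v)\,u_j(x,v).
\]
By \eqref{eq:exact} and \eqref{eq:hol}, we have $\Gamma(x,v)^{\pm1}=\Id+O(|v|^\beta)$ and
\begin{equation}\label{eq:P}
P(x_n,v_n)=B^n(x)\,P(x,v).
\end{equation}

\begin{Lemma}\label{lem:linear}
There is $D\colon X\to\GL(L_j)$, with $D^{\pm1}$ bounded and $\beta^2/2$-H\"older, such that for $v\in L_j$ with $|v|\le1$,
\begin{equation}\label{eq:taylor}
\Delta(x,v)=R(x)D(x)v+O(|v|^{1+\beta}).
\end{equation}
Moreover $P(x,v)=D(x)v$ for all $v\in L_j$.
\end{Lemma}

\begin{proof}
For $v\in L_j$, Lemma \ref{lem:vanish} and (I$_j$) give $\Delta=Ru_j$. Hence
\[
\phi_x(v):=u_j(x,v)=\pi_j\Delta(x,v)=v+\pi_j\big(g(x+v)-g(x)\big)
\]
is nonzero for $v\neq0$. Also $\phi_x(w+v)-\phi_x(w)=\phi_{x+w}(v)$. So $\phi_x$ is injective and $\frac12$-close to the identity, and is thus a homeomorphism of $L_j$. Put $b=\max\|A_i\|$. Then
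\begin{equation}\label{eq:unit}
|P(x,v)|\asymp|\phi_x(v)|\ \text{ for }0<|v|\le b,\qquad |P(x,v)|\asymp1\ \text{ for }1\le|v|\le b.
\end{equation}

\emph{Step 1: for almost every $x$, the map $\phi_x$ has an invertible derivative $D(x)$ at $0$.}
By Fubini's theorem, we may pass between almost every $x$ and almost every point of $x+L_j$.

Suppose $\dim L_j=2$. Given $0<t\le1$, choose $n$ with $1\le a_j(n)t\le b$. By \eqref{eq:P}, \eqref{eq:unit} and Lemma \ref{lem:qc}, the values of $|\phi_x|$ on the circle $|v|=t$ have uniformly bounded ratios. So Theorem \ref{thm:qc} applies to $\phi_x$.

Suppose $\dim L_j=1$, and identify $L_j$ with $\RR$. Then $\phi_x$ is increasing, so $D(x)\ge0$ exists almost everywhere. Put $q_n(x)=a_j(n)\,\phi_x(1/a_j(n))>0$. Periodicity of $g$ gives $\int q_n\,dm=1$. By \eqref{eq:P} and \eqref{eq:unit}, $q_n\asymp a_j(n)/|B^n(x)|$, so \eqref{eq:E} gives $\int\log q_n\,dm\ge-C$. Thus $\int|\log q_n|\,dm$ is bounded. Since $q_n\to D$ a.e., Fatou's lemma shows that $D>0$ a.e.

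\emph{Step 2: rescaling.}
The map $D(x)$ is also the derivative of $P(x,\cdot)|_{L_j}$ at $0$. So \eqref{eq:P} gives $B^n(x)D(x)=D(x_n)A^n_\omega|_{L_j}$ almost everywhere. Let
\[
\kappa(x,t)=\sup\big\{|D(x)^{-1}P(x,v)-v|/|v|\ :\ v\in L_j,\ 0<|v|\le t\big\}.
\]
Because $A^n_\omega$ is conformal on $L_j$,
\[
\kappa(x,t)=\kappa(x_{-n},a_j(-n)t)\le\kappa(x_{-n},e^{-cn}t).
\]
The right side tends to $0$ in measure, since $m$ is invariant. Hence $P(x,\cdot)|_{L_j}$ is linear for almost every $x$, and by continuity for every $x$. This defines $D$ everywhere, and $D^{\pm1}$ is bounded by \eqref{eq:unit}.

Now $\Delta(x,v)=R(x,v)\Gamma(x,v)^{-1}D(x)v$, which gives \eqref{eq:taylor}. Apply $\pi_j$ to \eqref{eq:taylor} with $|v|=t$, and use that $g$ is regular:
\[
\|D(x)-D(x')\|\le C\,t^{-1}\dist(x,x')^\beta+C\,t^\beta.
\]
Taking $t=\dist(x,x')^{\beta/2}$ gives the H\"older estimate.
\end{proof}

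\subsection{Passing to the next block}

\begin{Lemma}\label{lem:next}
Property {\rm(I$_{j+1}$)} holds.
\end{Lemma}

\begin{proof}
For $v\in V_j$ put
\[
Q(x,v)=D(x)^{-1}P(x,v)=\Theta(x,v)\Delta(x,v),\qquad \Theta(x,v)=D(x)^{-1}\Gamma(x,v)\,\pi_jR(x,v)^{-1}.
\]
Then $Q(x_n,v_n)=A^n_\omega Q(x,v)$, and $Q(x,v)=v$ for $v\in L_j$. We claim the addition formula
\begin{equation}\label{eq:add}
Q(x,v+w)=Q(x,v)+Q(x+v,w)\qquad(v,w\in V_j).
\end{equation}
Let $E(x,v,w)$ be the difference of the two sides. For small $v,w$, the three values of $\Theta$ that occur are within $C(|v|+|w|)^{\beta^2/2}$ of $\Theta(x,0)$. Since $\Delta$ itself is additive by \eqref{eq:secant},
\[
|E(x,v,w)|\le C(|v|+|w|)^{\beta^2/2}\big(|\Delta(x,v)|+|\Delta(x+v,w)|\big).
\]
Now fix arbitrary $x$ and $v,w\in V_j$. By (I$_j$), \eqref{eq:exact} and \eqref{eq:rates}, both $\Delta(x_{-n},v_{-n})$ and $\Delta(x_{-n}+v_{-n},w_{-n})$ are $O(e^{\delta n}a_j(-n))$. Therefore
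\[
|E(x,v,w)|=\frac{|E(x_{-n},v_{-n},w_{-n})|}{a_j(-n)}=O\big(e^{(\delta-c\beta^2/2)n}\big)\longrightarrow0,
\]
which proves \eqref{eq:add}.

Take $v\in L_j$ and use \eqref{eq:add} in both orders:
\[
v+Q(x+v,w)=Q(x,v+w)=Q(x,w)+v.
\]
Since $L_j$ is dense in $\TT^d$, the continuous function $Q(x,w)$ does not depend on $y$. By \eqref{eq:add} it is then linear in $w$, and its norm is uniformly bounded. For $w\in V_{j+1}$ we obtain
\[
|Q(x,w)|=\frac{|Q(x_{-n},w_{-n})|}{a_j(-n)}\le C\,\frac{a_{j+1}(-n)}{a_j(-n)}\,|w|\longrightarrow0.
\]
So $u_j(x,w)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By induction, Lemma \ref{lem:linear} holds for every $j\ge1$, with maps $D_1,\dots,D_k$. By \eqref{eq:taylor}, $G_\omega$ has H\"older continuous partial derivatives along $L_1,\dots,L_k$. Hence it is $C^1$ along $L^u$, with $\partial G(x)=R(x)\big(D_1(x)\oplus\dots\oplus D_k(x)\big)$.
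\end{proof}

\section{Non-randomness of the conjugacy}

For words $\omega,\omega'$ with the same past, put $\Phi=H_{\omega'}\circ G_\omega$. By \eqref{eq:pastfuture}, $\Phi$ preserves every affine subspace $y+L^u_\omega$. The map $\Phi-\Id$ is continuous and periodic, and $H_{\omega'}-H_\omega=(\Phi-\Id)\circ H_\omega$.

\subsection{The two-torus}

\begin{Proposition}\label{prop:T2}
Let $d=2$, and suppose that $G_*m$ is an SRB measure of $F$.
\begin{enumerate}
\item If $\omega,\omega'$ have the same past, then $H_{\omega'}-H_\omega$ is constant.
\item If $f\in\cK$ is $C^r$, then $H_{\bar f}$ is uniformly $C^r$ along the unstable leaves of $f$, with nonzero derivative.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a unit vector $e\in L^u_\omega$ and $t>0$, let $\ell(t)$ be the integral of $\rho$ over the arc $G_\omega([y,y+te])$, where $\rho(G_\omega(y))=1$. The map $G$ matches the conditional measures of $m$ and $G_*m$. Hence $\ell(t)=t\,\ell(1)$ for almost every $(\omega,y)$, and by continuity for every $(\omega,y)$. Thus $H_\omega$ parametrizes each unstable leaf proportionally to its $\rho$-length, with $\ell(1)\asymp1$.

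The leaves and $\rho$ depend only on the past, so $\Phi$ is affine on each line $y+L^u_\omega$. Being at bounded distance from the identity, it is a translation on each of them. These lines are dense in $\TT^2$, so $\Phi-\Id$ is constant. This proves item 1.

For a single $C^r$ Anosov diffeomorphism, the leaves are uniformly $C^r$ and the product \eqref{eq:rho} is uniformly $C^{r-1}$ along them \cite{dlL}. This gives item 2.
\end{proof}

\subsection{The $d$-torus}

\begin{Proposition}\label{prop:Td}
In the setting of Theorem \ref{thm:commuting}, assume \eqref{eq:E}. If $\omega,\omega'$ have the same past, then $H_{\omega'}-H_\omega$ is constant.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:smooth}, $G_\omega$ and $G_{\omega'}$ are $C^1$ embeddings of $y+L^u$ with the same image. So $\Phi$ is $C^1$ along $L^u$. Let $\Phi'$ be its derivative at $y$, and put $x=(\omega,y)$ and $x'=(\omega',\Phi(y))$. Conjugating $\Phi$ by $A^{-n}_\omega$ gives $H_{\sigma^{-n}\omega'}\circ G_{\sigma^{-n}\omega}$. Hence $\Phi_n'=A^{-n}_\omega\Phi'(A^{-n}_\omega)^{-1}$ satisfies
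\[
\partial G(x'_{-n})\,\Phi_n'=\partial G(x_{-n}).
\]
Since $x\sim_ux'$, we have $\dist(x_{-n},x'_{-n})\to0$, and so $\Phi'_n\to\Id$. On the fastest block $L_k$ we have $|A^{-n}_\omega v|=|v|/\|(A^{-n}_\omega)^{-1}\|$. Therefore
\[
|\Phi'v-v|\le\|\Phi_n'-\Id\|\,|v|\longrightarrow0\qquad(v\in L_k).
\]
Thus $\Phi-\Id$ is constant along $L_k$, which is dense in $\TT^d$.
\end{proof}

\section{Simultaneous linearization of Anosov actions}

Suppose that any two of the maps $H_\omega$ differ by a constant, and let $h$ be one of them. For $f\in\cK$, the map $H_{\bar f}$ conjugates $f$ to $A_f$ and differs from $h$ by a translation. Hence
\begin{equation}\label{eq:affine}
h\circ f\circ h^{-1}=A_f+v_f\qquad\text{for every }f\in\cK.
\end{equation}
We shall also use that any two words are joined through a third, which has the past of one and the future of the other.

\subsection{Commuting automorphisms}

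\begin{proof}[Proof of Theorem \ref{thm:commuting}]
Suppose that the positive exponents agree. Corollary \ref{cor:haar} gives $\mu=G_*m$, so \eqref{eq:E} holds. Let $\pi^u$ be the projection to $L^u$ along $L^s$. Changing the future changes $\pi^uH_\omega$ by a constant, by Proposition \ref{prop:Td}. Changing the past does not change it, by \eqref{eq:pastfuture}. Its level sets are the stable leaves, so these do not depend on $\omega$. By Proposition \ref{prop:smooth} and Theorem \ref{thm:journe}, $\pi^uH_\omega$ is a $C^{1+}$ submersion. This proves item 1.

Suppose that the negative exponents also agree. Reversing time preserves $m$ and $G$, and the inverse maps are close to the $A_i^{-1}$. So \eqref{eq:E} holds for the inverse system as well, and Propositions \ref{prop:smooth} and \ref{prop:Td} apply to it. Now changing the past also changes $H_\omega$ only by a constant, and \eqref{eq:affine} follows.

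Finally, $h^{-1}$ has H\"older continuous derivatives along $L^u$ and $L^s$, so it is $C^{1+}$. These derivatives are injective, and their images are the unstable and stable subspaces, which are transverse. Thus $h$ is a $C^{1+}$ diffeomorphism.
\end{proof}

\subsection{The two-torus}

\begin{proof}[Proof of Theorem \ref{thm:T2}]
The inequality is Corollary \ref{cor:haar}. If $h$ exists, equality holds because exponents are invariant under $C^1$ conjugacy. Assume equality. Then $\mu=G_*m$, and Proposition \ref{prop:T2} applies.

\emph{Item 1.}
Choose $C^r$ maps $f,f'\in\cK$ whose linear parts do not commute. The two eigenlines of a hyperbolic matrix in $\GL(2,\ZZ)$ are Galois conjugate, so $A_f$ and $A_{f'}$ have no eigenline in common.

By Proposition \ref{prop:T2}, the map $\widehat H_\omega=H_\omega-H_\omega(0)$ depends only on the past. Given two words, we may replace both futures by that of $\bar f$. Then \eqref{eq:pastfuture} shows that $\widehat H_\omega-\widehat H_{\omega'}$ takes values in the stable line of $A_f$. The same holds for $A_{f'}$, so the difference vanishes. This gives \eqref{eq:affine}.

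By Proposition \ref{prop:T2}(2), $h$ is uniformly $C^r$ along the unstable foliations of $f$ and of $f'$. These are transverse, since their tangent lines are close to the unstable lines of $A_f$ and $A_{f'}$. So $h$ is $C^{r-}$ by Theorem \ref{thm:journe}. Its derivative maps the two tangent lines onto two distinct eigenlines, and is therefore invertible.

\emph{Item 2.}
As in the proof of Theorem \ref{thm:commuting}, $\pi^uH_\omega$ is independent of $\omega$ up to a constant. It is a $C^{r-}$ submersion by Proposition \ref{prop:T2}(2) and Theorem \ref{thm:journe}. This gives the common stable foliation.

The measure $m$ is SRB for $T^{-1}$. Applying Lemma \ref{lem:volume} to $(T^{-1},F^{-1},G)$ gives
\begin{equation}\label{eq:reverse}
|\lambda_0^-|\le|\lambda^-(\SRB)|,
\end{equation}
and in the case of equality $\mu$ is SRB for $F^{-1}$. Proposition \ref{prop:T2} then holds in both time directions, and \eqref{eq:affine} follows. For a $C^r$ map $f\in\cK$, the conjugacy $h$ is uniformly $C^r$ with nonzero derivative along both invariant foliations of $f$. As in item 1, $h\in\Diff^{r-}(\TT^2)$.
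\end{proof}

\begin{Remark}\label{rem:negative}
The inequality \eqref{eq:reverse} can be strict. Let $\nu=\delta_f$ with $f(p)=Ap+\psi(p)e$, where $e$ is a stable eigenvector of $A$ and $\psi$ is a small smooth periodic function with $\psi(0)=0$ and $\partial_e\psi(0)\ne0$. Since $Df$ and $A$ induce the same map on $\RR^2/\RR e$, we have $\lambda^+(\SRB)=\lambda_0^+$. The stable multiplier at $0$ prevents a $C^1$ conjugacy to $A+v$. Hence $|\lambda^-(\SRB)|>|\lambda_0^-|$.
\end{Remark}

\end{document}
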